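\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Well-posedness for fractional degenerate equations]{A short proof of well-posedness for fractional degenerate convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a half-page proof of the $L^1$-contraction theorem of Cifani and Jakobsen for entropy solutions of convection-diffusion equations with non-linear, possibly strongly degenerate, fractional diffusion. The $L^1$ distance between one solution at time $t$, shifted by $\xi$, and another at time $s$ is a continuous function $W(\xi,t,s)$. The entropy inequalities give $(\del_t+\del_s)W\leq0$ directly, and the theorem follows on setting $\xi=0$ and $s=t$. The same computation shows that the solutions of an ordinary differential equation in $L^1$ form a Cauchy family, which proves existence without $BV$ estimates or compactness. Both proofs extend to all pure jump L\'evy operators.
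\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\del_tu+\nabla\cdot f(u)=g[A(u)]&\text{in }Q_T=\R^d\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\R^d.
\end{cases}
\end{equation}
Here $f:\R\to\R^d$ and $A:\R\to\R$ are Lipschitz, with constants $L_f$ and $L_A$, the function $A$ is non-decreasing, and $A(0)=0$. The operator $g=-(-\Delta)^{\lambda/2}$, $0<\lambda<2$, is given by
\[
g[\varphi](x)=P.V.\int\big(\varphi(x+z)-\varphi(x)\big)\,\mu(\mathrm dz),\qquad \mu(\mathrm dz)=c_\lambda|z|^{-d-\lambda}\dif z,\quad c_\lambda>0.
\]
Since $A$ may be constant on intervals, \eqref{eq} ranges from scalar conservation laws to fractional equations of porous medium type. Shocks can form, and uniqueness requires an entropy condition.

The entropy theory begins with Kru\v{z}kov \cite{Kr} for $A\equiv0$, and Carrillo \cite{Ca} extended it to local degenerate diffusion. Linear non-local diffusion was treated by Alibaud \cite{Al} and by Karlsen and Ulusoy \cite{KU}. For the full problem \eqref{eq}, Cifani and Jakobsen \cite{CJ} proved $L^1$-contraction, uniqueness, and existence of bounded integrable entropy solutions. Their contraction proof doubles the variables and lets a splitting radius $r$ tend to zero. It then concentrates a mollifier to reach a local inequality for $|u-v|$, removes a cut-off in space, and removes a cut-off in time. The non-local term has to be controlled in both the mollifier limit and the spatial cut-off limit.

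Other routes have been found since. The closest to ours is the Kuznetsov type lemma of Alibaud, Cifani, and Jakobsen \cite[Lemma 3.1]{ACJ}. It is stated for $BV$ data and uses approximate units in $x-y$ and $t-s$, with boundary terms in time and errors measured by moduli of continuity. Endal and Jakobsen \cite{EJ} reach non-integrable solutions through a fully non-linear dual equation. Alibaud, Andreianov, and Ou\'edraogo \cite{AAO} give a kinetic proof for symmetric operators. It avoids the splitting, but needs an explicit dissipation measure and an equivalence theorem between kinetic and entropy solutions.

We never derive a local inequality for $|u-v|$, and we do not concentrate the test function. Instead we take as unknown the continuous function
\begin{equation}\label{W}
W(\xi,t,s)=\int_{\R^d}|u(y+\xi,t)-v(y,s)|\dif y.
\end{equation}
If the entropy inequalities are tested with an \emph{arbitrary} non-negative function $\Phi(x-y,t,s)$, the fluxes cancel, the large jumps have a sign, and the small jumps vanish as $r\to0$. What is left is
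\[
(\del_t+\del_s)W\leq0,
\]
so $W$ does not increase along the line $\xi=0$, $s=t$. This is the theorem. The only limit taken in an entropy inequality is $r\to0$. There are no cut-offs, boundary terms, or moduli of continuity to estimate.

The ingredients are known. Doubling of variables is from \cite{Kr}, the splitting from \cite{Al}, and the use of the Kato inequality \eqref{kato} for non-linear $A$ from \cite{CJ}. Test functions that depend on $x$ and $y$ only through $x-y$ go back to Kuznetsov \cite{Ku} and were applied to \eqref{eq} in \cite{ACJ}. Our contribution is to reduce the theorem to a first order inequality for $W$, and to obtain existence from the same inequality.

In \cite{CJ}, existence comes from a fully discrete scheme, by way of $BV$ and time regularity estimates, the Crandall--Tartar lemma, Kolmogorov compactness, and a density argument. The general L\'evy case is only indicated there, and was carried out along similar lines in \cite{CJ2}. We truncate $\mu$ as in \cite{CJ2} and use a monotone Lax--Friedrichs difference \cite{CM}, keeping $x$ continuous as in the non-local models of \cite{DHL}. Allowing an error term in the entropy inequality, in the spirit of \cite{Ku,BP}, we find that the approximations are Cauchy, and none of the tools just listed is needed. We do not revisit the fully discrete scheme of \cite{CJ}. No result from the papers cited above is used in our proofs.

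Section \ref{sec:def} recalls the notion of solution. Section \ref{sec:uniq} proves contraction and uniqueness, and Section \ref{sec:ex} proves existence. Section \ref{sec:levy} treats general L\'evy measures.

\section{Entropy formulation}\label{sec:def}

We write $\|\cdot\|$ for the norm of $L^1=L^1(\R^d)$ and $u(t)$ for $u(\cdot,t)$. We work with Borel representatives and set $\sgn0=0$. For a finite measure $\nu\geq0$ on $\R^d$, let
\[
J_\nu[w](x)=\int\big(w(x+z)-w(x)\big)\,\nu(\mathrm dz).
\]
This operator vanishes on constants. By Fubini's theorem it is bounded on $L^1$, its adjoint $J_\nu^*$ is obtained by replacing $x+z$ with $x-z$, and
\begin{equation}\label{mass}
\int_{\R^d}J_\nu[w]\dif x=0\qquad\text{for }w\in L^1.
\end{equation}
Let $B$ be non-decreasing, let $a,b$ be functions of $x$, and put $w=B(a)-B(b)$. Multiplying by $\sgn(a(x)-b(x))$ turns $w(x)$ into $|w(x)|$, and turns $w(x+z)$ into at most $|w(x+z)|$. This gives the Kato inequality
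\begin{equation}\label{kato}
\sgn(a-b)\,J_\nu[B(a)-B(b)]\leq J_\nu\big[|B(a)-B(b)|\big].
\end{equation}

For $r>0$ we split $g=g_r+g^r$. Here $g^r=J_\nu$ with $\nu$ the restriction of $\mu$ to $\{|z|>r\}$, and, by the symmetry of $\mu$,
\[
g_r[\varphi](x)=\int_{|z|\leq r}\big(\varphi(x+z)-\varphi(x)-z\cdot\nabla\varphi(x)\big)\,\mu(\mathrm dz).
\]
With $q(a,b)=\sgn(a-b)(f(a)-f(b))$, define
\begin{align*}
E_r(u;k,\varphi)=\iint_{Q_T}&|u-k|\,\del_t\varphi+q(u,k)\cdot\nabla\varphi\\
&+|A(u)-A(k)|\,g_r[\varphi]+\sgn(u-k)\,g^r[A(u)]\,\varphi\dif x\dif t.
\end{align*}

\begin{definition}[{\cite[Definition 2.1]{CJ}}]\label{def}
An entropy solution of \eqref{eq} is a function $u\in L^\infty(Q_T)\cap C([0,T];L^1)$ with $u(0)=u_0$ such that $E_r(u;k,\varphi)\geq0$ whenever $r>0$, $k\in\R$, and $0\leq\varphi\in C_c^\infty(Q_T)$.
\end{definition}

The $g_r$-term will be treated as an error. Let $M\varphi(x,t)=\max_{|z|\leq1}|D_x^2\varphi(x+z,t)|$, a continuous function with compact support. For $r<1$, Taylor's formula gives
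\begin{equation}\label{taylor}
|A(u)-A(k)|\,\big|g_r[\varphi]\big|\leq\sigma_r|u-k|\,M\varphi,\qquad
\sigma_r=\frac{L_A}2\int_{|z|\leq r}|z|^2\,\mu(\mathrm dz),
\end{equation}
and $\sigma_r\to0$ as $r\to0$. We call $u\in C([0,T];L^1)$ an \emph{$(r,\eps)$-solution} if, for all $k\in\R$ and $0\leq\varphi\in C_c^\infty(Q_T)$,
\begin{equation}\label{approx}
\iint_{Q_T}|u-k|\,(\del_t\varphi+\eps M\varphi)+q(u,k)\cdot\nabla\varphi+\sgn(u-k)\,g^r[A(u)]\,\varphi\dif x\dif t\geq0.
\end{equation}
By \eqref{taylor}, an entropy solution is an $(r,\sigma_r)$-solution for every $r\in(0,1)$.

\section{$L^1$-contraction and uniqueness}\label{sec:uniq}

The main result is \cite[Theorem 3.1]{CJ}.

\begin{theorem}\label{main}
Entropy solutions $u,v$ of \eqref{eq} with data $u_0,v_0$ satisfy
\[
\|u(t)-v(t)\|\leq\|u_0-v_0\|\qquad\text{for every }t\in[0,T].
\]
\end{theorem}

\begin{corollary}[Uniqueness]
Two entropy solutions of \eqref{eq} with the same initial datum coincide almost everywhere.
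\end{corollary}

The theorem rests on one computation, in which $M$ acts on the variable $\xi$.

\begin{lemma}\label{key}
Let $u,v$ be $(r,\eps)$-solutions and define $W$ by \eqref{W}. Then, for every $0\leq\Phi\in C_c^\infty(\R^d\times(0,T)^2)$,
\[
\iiint W\,(\del_t\Phi+\del_s\Phi+2\eps M\Phi)\dif\xi\dif t\dif s\geq0.
\]
\end{lemma}

\begin{proof}
Write \eqref{approx} for $u(x,t)$ with $k=v(y,s)$, and for $v(y,s)$ with $k=u(x,t)$, both times with the test function $\Phi(x-y,t,s)$. Integrate each inequality over its two remaining variables and substitute $x=y+\xi$. With $a=u(y+\xi,t)$, $b=v(y,s)$, and $g^r$ acting on $y$, we get
\begin{align*}
\int|a-b|\,(\del_t\Phi+\eps M\Phi)+q(a,b)\cdot\nabla_\xi\Phi+\sgn(a-b)\,g^r[A(a)]\,\Phi\dif y\dif\xi\dif t\dif s&\geq0,\\
\int|a-b|\,(\del_s\Phi+\eps M\Phi)-q(b,a)\cdot\nabla_\xi\Phi-\sgn(a-b)\,g^r[A(b)]\,\Phi\dif y\dif\xi\dif t\dif s&\geq0.
\end{align*}
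All terms are absolutely integrable: $(\xi,t,s)$ stays in a compact set, $|q(a,b)|\leq L_f|a-b|$, and $a$, $b$, $g^r[A(a)]$, $g^r[A(b)]$ are bounded in $L^1(\mathrm dy)$.

Add the two inequalities and integrate first in $y$, on which $\Phi$ does not depend. The terms with $|a-b|$ give the integral in the statement. The flux terms cancel, since $q(a,b)=q(b,a)$. The last terms give $\Phi$ times
\[
\int\sgn(a-b)\,g^r[A(a)-A(b)]\dif y\leq\int g^r\big[|A(a)-A(b)|\big]\dif y=0,
\]
by \eqref{kato} and \eqref{mass}, so they may be dropped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{key} with $\eps=\sigma_r$ and let $r\to0$. This gives $(\del_t+\del_s)W\leq0$ in the sense of distributions. The function $W$ is continuous on $\R^d\times[0,T]^2$, because $u,v\in C([0,T];L^1)$ and translation is continuous in $L^1$. A continuous function whose derivative in some direction is a non-positive distribution is non-increasing in that direction, since its mollifications are, and they converge locally uniformly. Hence $W(0,t,t)\leq W(0,0,0)$.
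\end{proof}

\section{A convergent approximation}\label{sec:ex}

We now use Lemma \ref{key} a second time, to construct the solution.

\subsection{Definition and properties of the approximation}

Fix $h\in(0,1)$ and put $L=\max\{1,L_f\}$ and $\delta=h/L$. Let $e$ run over the $2d$ vectors $\pm e_1,\dots,\pm e_d$, where $e_1,\dots,e_d$ is the standard basis, and set
\[
B_e(a)=\tfrac12\big(La+e\cdot(f(a)-f(0))\big).
\]
These functions are Lipschitz and non-decreasing, and they vanish at $0$. Since $\sum_eB_e(a)\,e=f(a)-f(0)$ and $\sum_eB_e(a)=dLa$, monotonicity gives
\begin{equation}\label{split}
\sum_e|B_e(a)-B_e(k)|\,e=q(a,k),\qquad\sum_e|B_e(a)-B_e(k)|=dL|a-k|.
\end{equation}
Consider the equation
\begin{equation}\label{ode}
\del_tu=g^h[A(u)]+\sum_e\frac{B_e(u(x-\delta e,t))-B_e(u(x,t))}{\delta},\qquad u(0)=u_0\in L^1.
\end{equation}
Its right-hand side is a finite sum of terms $J_\nu[B(u)]$, where $B$ is Lipschitz and non-decreasing with $B(0)=0$. It is therefore a Lipschitz map of $L^1$ into itself, and Picard iteration gives a unique solution $u_h\in C^1([0,T];L^1)$.

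\begin{lemma}\label{prop}
The function $u_h$ has the following properties.
\begin{itemize}
\item[\emph{i)}] $\|u_h(t)\|\leq\|u_0\|$ and $\|u_h(t)\|_{L^\infty}\leq\|u_0\|_{L^\infty}$ for $t\in[0,T]$.
\item[\emph{ii)}] For $r\geq h$, $k\in\R$, and $0\leq\varphi\in C_c^\infty(Q_T)$,
\[
E_r(u_h;k,\varphi)\geq-\Big(\frac{dh}2+\sigma_h\Big)\iint_{Q_T}|u_h-k|\,M\varphi\dif x\dif t.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=u_h$. By Fubini's theorem we may take $u(x,\cdot)$ absolutely continuous for a.e.\ $x$. Then
\begin{equation}\label{chain}
\del_t|u-k|=\sgn(u-k)\sum J_\nu[B(u)]\qquad\text{a.e.\ in }Q_T,
\end{equation}
where the sum is the right-hand side of \eqref{ode}.

\smallskip
\emph{i)} By \eqref{kato} with $b=k$, the right-hand side of \eqref{chain} is at most
\[
\sum J_\nu\big[|B(u)-B(k)|-|B(k)|\big],
\]
which has zero integral in $x$ by \eqref{mass}. So $\int(|u-k|-|k|)\dif x$ is non-increasing in $t$. Adding this for $k$ and $-k$ shows that $\int(|u|-k)^+\dif x$ is non-increasing for each $k\geq0$. Take $k=0$, and $k=\|u_0\|_{L^\infty}$ if this is finite.

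\smallskip
\emph{ii)} Test \eqref{chain} with $\varphi$. In the $B_e$-terms, apply \eqref{kato} and move the difference onto $\varphi$. By Taylor's formula and \eqref{split}, the resulting integrand satisfies
\[
\sum_e|B_e(u)-B_e(k)|\,\frac{\varphi(x+\delta e,t)-\varphi(x,t)}\delta\leq q(u,k)\cdot\nabla\varphi+\frac{dL\delta}2|u-k|\,M\varphi.
\]
As $L\delta=h$, the function $u$ is an $(h,dh/2)$-solution, and \eqref{taylor} gives \emph{ii)} for $r=h$. For $r>h$, let $\nu$ be the restriction of $\mu$ to $\{h<|z|\leq r\}$. Then
\begin{equation}\label{mono}
(E_r-E_h)(u;k,\varphi)=\iint_{Q_T}|A(u)-A(k)|\,J_\nu^*[\varphi]-\sgn(u-k)\,J_\nu[A(u)]\,\varphi\dif x\dif t,
\end{equation}
which is non-negative by \eqref{kato}.
\end{proof}

\subsection{Convergence and existence}

\begin{theorem}[Existence]\label{ex}
Let $u_0\in L^1\cap L^\infty$. As $h\to0$, the functions $u_h$ converge in $C([0,T];L^1)$ to an entropy solution of \eqref{eq}.
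\end{theorem}

\begin{proof}
1) \emph{The family is Cauchy.} Fix $0\leq\rho\in C_c^\infty(\R^d)$ with $\int\rho=1$, and for $a,b\in L^1$ put
\[
D(a,b)=\int\|a(\cdot+\xi)-b\|\,\rho(\xi)\dif\xi.
\]
Let $h,h'\leq r<1$. By Lemma \ref{prop} \emph{ii)} and \eqref{taylor}, both $u_h$ and $u_{h'}$ are $(r,\eps_r)$-solutions, where $\eps_r=dr/2+2\sigma_r$. Apply Lemma \ref{key} with test functions $\Phi=\rho(\xi)\theta(t,s)$. Since $W\leq2\|u_0\|$, we obtain, in the sense of distributions,
\[
(\del_t+\del_s)\,D\big(u_h(t),u_{h'}(s)\big)\leq C_\rho\eps_r,\qquad C_\rho=4\|u_0\|\,\|M\rho\|.
\]
The function on the left is continuous in $(t,s)$, so, as in the proof of Theorem \ref{main},
\[
D\big(u_h(t),u_{h'}(t)\big)\leq D(u_0,u_0)+TC_\rho\eps_r.
\]
This holds for $h=h'$ too. Averaging $\|a-b\|\leq\|a(\cdot+\xi)-b\|+\|b(\cdot+\xi)-b\|$ against $\rho$ gives $\|a-b\|\leq D(a,b)+D(b,b)$. Therefore
\[
\max_{t\in[0,T]}\|u_h(t)-u_{h'}(t)\|\leq2D(u_0,u_0)+2TC_\rho\eps_r.
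\]
The first term is small if $\rho$ is supported near $0$. For that $\rho$, the second is small if $r$ is small. Hence $u_h$ has a limit $u$ in $C([0,T];L^1)$. We have $u(0)=u_0$, and $u$ is bounded by Lemma \ref{prop} \emph{i)}.

\medskip
2) \emph{The limit is an entropy solution.} We use the averaging argument of Droniou \cite{Dr}, as in \cite{CJ}. Fix $r$ and $\varphi$, and take a sequence $h\to0$ along which $u_h\to u$ a.e. The first three terms of $E_r$ are continuous in $u\in L^1(Q_T)$ and in $k$, and $g^r[A(u_h)]\to g^r[A(u)]$ in $L^1(Q_T)$. For all but countably many $k$ the set $\{u=k\}$ is null, so that $\sgn(u_h-k)\to\sgn(u-k)$ a.e. For these $k$, Lemma \ref{prop} \emph{ii)} and dominated convergence give $E_r(u;k,\varphi)\geq0$.

For any other $k$, choose $k_n^-\uparrow k$ and $k_n^+\downarrow k$ outside the countable set. Average the two corresponding inequalities and let $n\to\infty$, noting that
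\[
\tfrac12\big(\sgn(u-k_n^-)+\sgn(u-k_n^+)\big)\to\sgn(u-k)\quad\text{pointwise}.\qedhere
\]
\end{proof}

\section{Extension to general L\'evy operators}\label{sec:levy}

Now let $\mu\geq0$ be any Radon measure on $\R^d\setminus\{0\}$ with $\int\min\{|z|^2,1\}\,\mu(\mathrm dz)<\infty$, not necessarily symmetric, and in \eqref{eq} take
\[
g[\varphi](x)=\int\big(\varphi(x+z)-\varphi(x)-z\cdot\nabla\varphi(x)\mathbf 1_{|z|<1}\big)\,\mu(\mathrm dz).
\]
Define $g^r$ and $\sigma_r$ as before, and put
\begin{gather*}
g_r^*[\varphi](x)=\int_{|z|\leq r}\big(\varphi(x-z)-\varphi(x)+z\cdot\nabla\varphi(x)\mathbf 1_{|z|<1}\big)\,\mu(\mathrm dz),\\
\gamma_r=\int_{r<|z|<1}z\,\mu(\mathrm dz),\qquad f_r=f+\gamma_rA,\\
q_r(a,b)=\sgn(a-b)\big(f_r(a)-f_r(b)\big)=q(a,b)+|A(a)-A(b)|\,\gamma_r.
\end{gather*}
The entropy solutions of \cite[Definition 5.1]{CJ} are those of Definition \ref{def}, with $q_r$ and $g_r^*$ replacing $q$ and $g_r$ in $E_r$.

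\begin{theorem}\label{levy}
For every such $\mu$ and every $u_0\in L^1\cap L^\infty$, problem \eqref{eq} has exactly one entropy solution. Any two entropy solutions satisfy $\|u(t)-v(t)\|\leq\|u_0-v_0\|$ on $[0,T]$.
\end{theorem}

\begin{proof}
Estimate \eqref{taylor} holds for $g_r^*$, and still $\sigma_r\to0$. Define $(r,\eps)$-solutions by \eqref{approx} with $q_r$ in place of $q$. Lemma \ref{key} then applies with the Lipschitz flux $f_r$, because its proof uses nothing about $g^r$ except that it has the form $J_\nu$. The conclusion of the lemma does not involve the flux, so it does not matter that $\gamma_r$ may be unbounded as $r\to0$. The proof of Theorem \ref{main} is therefore unchanged.

For existence, build \eqref{ode} from $f_h$ instead of $f$, with $L=\max\{1,L_{f_h}\}$ and $\delta=h/L$. The error $dL\delta/2=dh/2$ does not depend on $L$, so Lemma \ref{prop} holds as before for $r=h$. Identity \eqref{mono} remains true because, for $\nu$ the restriction of $\mu$ to $\{h<|z|\leq r\}$,
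\[
\big(g_r^*[\varphi]+\gamma_r\cdot\nabla\varphi\big)-\big(g_h^*[\varphi]+\gamma_h\cdot\nabla\varphi\big)=J_\nu^*[\varphi].
\]
Thus Lemma \ref{prop} holds for all $r\geq h$, and the proof of Theorem \ref{ex} applies word for word.
\end{proof}

\begin{remark}
Boundedness of the solutions played no role in the proofs. If it is removed from Definition \ref{def}, then Theorems \ref{main}, \ref{ex}, and \ref{levy} hold for all data in $L^1$. For symmetric $\mu$, such data were treated by kinetic methods in \cite{AAO}, where $f$ and $A$ need only be locally Lipschitz.
\end{remark}

\end{document}
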